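\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{prb}[theorem]{Problem}

\newcommand\ve{\varepsilon}
\newcommand\mo{^{-1}}

\begin{document}

\title[The shear theorem and the Thomsen condition]{The little shear
theorem, the Thomsen condition, and translation planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every affine translation plane satisfies the little shear theorem and
the Thomsen condition. The first says that the parallel projections
between two parallel lines form a coset of a group. The second says
that any three parallel classes form the web of an abelian group.

We prove that these two conditions together characterize translation
planes, without any assumption of finiteness, order, or
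characteristic. Commutativity is needed in only two directions: in a
plane with the little shear theorem, the Thomsen condition or the
little theorem of Pappus for a single direction makes the translations
in that direction transitive. We also prove that a plane with the
Thomsen condition is a translation plane if it is ordered, or if it
satisfies Fano's axiom and has one non-trivial translation.
\end{abstract}

\maketitle

\section{Introduction}

An affine plane is a \emph{translation plane} if its translations act
transitively on its points. This is equivalent to the little theorem
of Desargues, (d). Three classical consequences of (d) are the subject
of this paper. In the first two, $\ell$ and $\ell'$ are distinct
parallel lines, the points with odd index lie on $\ell$, and those
with even index lie on $\ell'$.

\begin{enumerate}
\item[(s)] The \emph{little shear theorem} (kleiner Scherensatz). If
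$P_iP_{i+1}\parallel Q_iQ_{i+1}$ for $i=1,2,3$, then
$P_4P_1\parallel Q_4Q_1$.
\item[(p)] The \emph{little theorem of Pappus}. If
$P_1P_2\parallel P_4P_5$ and $P_2P_3\parallel P_5P_6$, then
$P_3P_4\parallel P_6P_1$.
\item[(t)] The \emph{Thomsen condition}. The web formed by any three
parallel classes is coordinatized by an abelian group.
\end{enumerate}
The known implications \cite{ban,op,pic} are
\[
\text{(t)}\Longleftarrow\text{(d)}\Longrightarrow\text{(p)}
\Longrightarrow\text{(s)}.
\]
Hessenberg \cite{hes} derived the full theorem of Desargues from the
full theorem of Pappus, and it is an old problem to decide how far the
arrows between the little theorems can be reversed. The closest
earlier results concern finite projective planes. Gleason \cite{gle}
proved that a finite plane in which every quadrangle has collinear
diagonal points is Desarguesian. Building on his work, Kegel and
L\"uneburg \cite{kl} reached the same conclusion for finite planes in
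which every web with collinear centers is a group web. Their arguments
depend on counting.

Here we treat planes of arbitrary cardinality. For a direction $v$,
write (s$_v$) and (p$_v$) for the restrictions of (s) and (p) to lines
$\ell,\ell'$ of direction $v$, and (t$_v$) for the restriction of (t)
to webs that contain $v$. The main result, Theorem~\ref{T:main}, says
that in the presence of (s), either of the conditions (t$_v$) and
(p$_v$) makes the translations in the direction $v$ transitive on each
line of that direction. Thus, for any two distinct directions $u$ and
$v$,
\[
\text{(s)}\ \&\ \text{(t$_u$)}\ \&\ \text{(t$_v$)}
\iff\text{(d)}\iff
\text{(s)}\ \&\ \text{(p$_u$)}\ \&\ \text{(p$_v$)}.
\]
In particular, (s) and (t) together are equivalent to (d). The
implication from (p) to (d) is the special case of the second
equivalence in which commutativity is assumed in every direction.

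We do not decide whether (s) alone, or (t) alone, implies (d). For
(t), Theorem~\ref{T:thomsen} gives a positive answer in ordered
planes. It also gives a positive answer under Fano's axiom as soon as
there is one non-trivial translation or one direction in which the
shear theorem holds.

The proofs rest on the fact that the groups of projections belonging
to three parallel lines permute with one another. Permutability of
this kind goes back to Gleason \cite{gle}. We combine it with the
following theorem of It\^o \cite{ito}: \emph{if a group is the product
$AB$ of two abelian subgroups, then its commutator subgroup is
abelian.} The commutator identity in Lemma~\ref{L:comm} is of the kind
that occurs in Sidki's work on weak commutativity \cite{sid}. The
ideal in that lemma reflects the connection, due to Sysak, between
triple factorizations and radical rings; see \cite{afg}. The
elimination in Lemma~\ref{L:ded} is Dedekind's argument for the
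independence of automorphisms. General background on closure
conditions can be found in the books of Pickert \cite{pic} and Banakh
\cite{ban}.

\section{Parallel projections}

We begin with notation. Permutations act on the right,
$g^h=h\mo gh$, and $[g,h]=g\mo h\mo gh$. The set of orbits of a group
$R$ on a set $Y$ is written $Y/R$. Two facts are used without comment.
A transitive abelian permutation group is regular and is its own
centralizer. A transitive set of commuting permutations is such a
group.

A \emph{frame} is a pair $(v,0)$ of distinct directions, called
vertical and horizontal. Let $X$ and $Y$ be the sets of vertical and
horizontal lines, so that the points are the pairs $(x,y)$ in
$X\times Y$. For $x,z$ in $X$ and a non-vertical direction $\delta$,
let $p^{xz}_\delta$ be the permutation of $Y$ for which the line of
direction $\delta$ through $(x,y)$ passes through
$(z,yp^{xz}_\delta)$. Then
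\[
p^{xz}_0=p^{xx}_\delta=1\qquad\text{and}\qquad
p^{xz}_\delta p^{zw}_\delta=p^{xw}_\delta .
\]
For $x\ne z$ and $\delta\ne0$, put
\[
P^{xz}=\{p^{xz}_\eta:\eta\ne v\},\qquad
T_\delta=\{p^{uw}_\delta:u,w\in X\}.
\]
By the axioms of an affine plane, $P^{xz}$ is sharply transitive on
$Y$. So are the families $(p^{ox}_\delta)_{x\in X}$ and
$(p^{xo}_\delta)_{x\in X}$, for each $o$ in $X$.

\begin{lm}[Projection Lemma]\label{L:proj}
If \textnormal{(s$_v$)} holds, then each $P^{xz}$ is a group.
Condition \textnormal{(p$_v$)} holds if and only if each $P^{xz}$ is
an abelian group, and it implies \textnormal{(s$_v$)}.
\end{lm}

\begin{proof}
Omit the superscripts. Condition (s$_v$) says that a product
$p_\alpha p_\beta\mo p_\gamma p_\delta\mo$ with a fixed point is the
identity. Take $\gamma=0$, and choose $\delta$ so that there is a
fixed point, to see that $p_\alpha p_\beta\mo$ is in $P^{xz}$.
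Condition (p$_v$) says that
$p_\alpha p_\beta\mo p_\gamma=p_\gamma p_\beta\mo p_\alpha$; its
instances with coincident points hold in every plane. Take $\beta=0$
to obtain commutativity. Conversely, both conditions hold in a regular
abelian group.
\end{proof}

Call a triple of directions \emph{associative} if, for some group $Q$,
the points can be identified with the solutions of $rst=1$ in $Q$ in
such a way that the lines of the three directions are the level sets
of $r$, $s$, and $t$. Call it \emph{abelian} if $Q$ is abelian. These
notions do not depend on the order of the three directions.

The triple $v,0,\delta$ is associative just in case $T_\delta$ is a
regular group, and then $Q\cong T_\delta$. Indeed, in a group web the
projections $p^{xz}_\delta$ are the multiplications on one side.
Conversely, if $T_\delta$ is a regular group, identify $Y$ with
$T_\delta$ by choosing a base point, and identify $x$ in $X$ with
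$p^{ox}_\delta$. The lines of direction $\delta$ then have the
equations $y=cx$.

Say that the plane is \emph{$v$-transitive} if the translations in the
direction $v$ are transitive on each line of that direction. A plane
that is $v$-transitive for two directions $v$ is a translation plane.

\begin{lm}[Translation Lemma]\label{L:trans}
If all the permutations $p^{xz}_\delta$ of a frame lie in one abelian
group, then the plane is $v$-transitive. This happens, in particular,
if for some $o$ the sets $P^{xo}$ all coincide with one abelian group.
\end{lm}

\begin{proof}
The group is transitive. For each $g$ in it, the map
$(x,y)\mapsto(x,yg)$ takes every line to a parallel line, and it has
no fixed point unless $g=1$.
\end{proof}

\section{Linked families}

\begin{df}
Two families $(a_i)$ and $(b_i)$ of elements of a group, with the same
index set, are \emph{linked} if each of the three sets
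\[
A=\{a_i\},\qquad B=\{b_i\},\qquad \{a_ib_i\mo\}
\]
is an abelian subgroup. Repetitions are allowed. We also say that $A$
and $B$ are linked.
\end{df}

This relation is symmetric and is preserved by homomorphisms. It
arises in a plane in two ways. Fix $o$ in $X$.
\begin{enumerate}
\item[(P)] If (p$_v$) holds, the groups $P^{xo}$ are pairwise linked,
with the non-vertical directions as indices. This is because
$p^{xo}_\delta(p^{zo}_\delta)\mo=p^{xz}_\delta$.
\item[(T)] If (t$_v$) holds, the groups
$T_\delta=\{p^{ox}_\delta:x\in X\}$ are pairwise linked, with $X$ as
index set. For $\delta\ne\eta$, the permutations
$p^{ox}_\delta(p^{ox}_\eta)\mo$ form the group $T_\delta$ of the frame
$(v,\eta)$, acting on the line $o$.
\end{enumerate}

\begin{lm}[Commutator Lemma]\label{L:comm}
If $A$ and $B$ are linked, then $G=AB$ is a group, $M=[A,B]=G'$ is
abelian, and the following hold.
\begin{enumerate}
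\item[(i)] $[a_i,b_j]=[a_j,b_i]$.
\item[(ii)] The set $[a_i,B]=\{[a_i,b]:b\in B\}$ is a normal subgroup
of $G$, and it equals $[b_i,A]$. The conjugacy class of $a_i$ in $G$
is $a_i[a_i,B]$.
\item[(iii)] The endomorphisms $a-1$ of $M$, for $a$ in $A$, form an
ideal of the commutative ring generated by the action of $G$ on $M$.
\end{enumerate}
\end{lm}

\begin{proof}
Each product $a_ib_i\mo a_jb_j\mo$ has the form $a_kb_k\mo$. Hence
$b_i\mo a_j$ is in $AB$, and $AB$ is a group. It\^o's theorem shows
that $M$ is abelian. To obtain (i), multiply the equation
$a_ib_i\mo a_jb_j\mo=a_jb_j\mo a_ib_i\mo$ on the left by
$a_i\mo a_j\mo$ and on the right by $b_ib_j$.

Write $\kappa(i,j)=[a_i,b_j]$, and let $\Phi$ be the set of the
functions $\kappa(\,\cdot\,,j)$. We have $[a_i,ab]=[a_i,b]$ and
$[ba,b_i]=[a,b_i]$ for $a$ in $A$ and $b$ in $B$. By (i), therefore,
$\Phi$ consists of the functions $i\mapsto[a_i,g]$ with $g$ in $G$,
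and also of the functions $i\mapsto[g,b_i]$. The first description
shows that $\Phi$ is invariant under conjugation by $A$, and the
second shows the same for $B$. The identity
$[a_i,bb']=[a_i,b'][a_i,b]^{b'}$ now gives $\varphi\Phi=\Phi$ for each
$\varphi$ in $\Phi$. Thus $\Phi$ is a $G$-invariant group under
pointwise multiplication. This proves (ii).

Write $M$ additively, and expand $[a_ia_j,b_k]$ in two ways, to get
\begin{equation*}\tag{1}
\kappa(i,k)(a_j-1)=\kappa(j,k)(a_i-1).
\end{equation*}
The elements $\kappa(i,k)$ generate $M$. So (1) shows that
$\kappa(j,\,\cdot\,)\mapsto a_j-1$ is a well-defined homomorphism of
$G$-modules from $\Phi$ into the ring in (iii). Its image is an ideal.
\end{proof}

\begin{lm}[Square Lemma]\label{L:square}
If $A$ and $B$ are linked and $[a_i,b_i]=1$ for every $i$, then
$[A,B]$ has exponent at most two, and the squares of the elements of
$A$ and of $B$ are central in $AB$.
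\end{lm}

\begin{proof}
If $a_k=a_ia_j$, then $\kappa(k,l)=\kappa(i,l)a_j+\kappa(j,l)$ for all
$l$. Apply this in both arguments to obtain
$0=\kappa(k,k)=2\kappa(i,j)a_j$. Equation (1) of the preceding proof
gives $\kappa(j,i)(a_i-1)=0$. Consequently
$[a_i^2,b_j]=\kappa(i,j)(a_i+1)=0$. The argument for $B$ is symmetric.
\end{proof}

From now on, linked groups are assumed to be transitive groups of
permutations of a set $Y$.

\begin{lm}[Orbit Lemma]\label{L:orbit}
Let $A$ and $B$ be linked, and let $a\in A$ and $b\in B$.
\begin{enumerate}
\item[(i)] If $a\ne1$, then $ya\notin y[a,B]$ for every $y$.
\item[(ii)] If $a$ and $b$ agree at a point, then they induce the same
permutation of $Y/[a,B]$, and the groups $[a,B]$ and $[b,A]$ have the
same orbits.
\item[(iii)] The group $A\cap[A,B]$ is normal in $AB$.
\end{enumerate}
\end{lm}

\begin{proof}
If $ya\in y[a,B]$, then some conjugate of $a$ fixes $y$, by
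Lemma~\ref{L:comm}(ii), and so $a=1$. This proves (i). On $Y/[a,B]$,
the element $a$ centralizes $B$ and therefore acts as an element of
$B$. Under the hypothesis of (ii) it acts as $b$, so $[b,A]$ acts
trivially on $Y/[a,B]$. Symmetry completes the proof of (ii). Finally,
$A\cap[A,B]$ is the centralizer of $A$ in $[A,B]$, on which $AB$ acts
as an abelian group.
\end{proof}

Let $A$, $B$, $E$ be pairwise linked, and fix an index $i$. In the
next lemma and in Section~\ref{S:van} we use the notation
\begin{gather*}
a=a_i,\qquad b=b_i,\qquad e=e_i,\qquad m=[a,b],\\
R=[e,A]=[a,E],\qquad S=[e,B]=[b,E].
\end{gather*}

\begin{lm}\label{L:three}
We have $ym\in yRS$ for every $y$. If $m=e$, then $m=1$.
\end{lm}

\begin{proof}
Given $y$, choose $\ve$ in $E$ with $y\ve=ya$. Then
$ybam=y\ve b\in yb\ve S$, and $yb\ve\in ybaR$ by
Lemma~\ref{L:orbit}(ii). This is the first assertion for the arbitrary
point $yba$.

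Suppose $m=e$. Then $e$ lies in $[A,B]$, which we write additively. By
the first assertion, an element $e+e(a'-1)+e(b'-1)$, with $a'\in A$
and $b'\in B$, has a fixed point. By Lemma~\ref{L:comm}(iii), the
endomorphism $b'+(a'-1)$ equals $b'a''$ for some $a''$ in $A$. Thus a
conjugate of $e$ has a fixed point, and $e=1$.
\end{proof}

\begin{cor}\label{C:exchange}
If \textnormal{(p$_v$)} holds, then every associative triple that
contains $v$ is abelian. If \textnormal{(t$_v$)} and
\textnormal{(s$_v$)} hold, then so does \textnormal{(p$_v$)}.
\end{cor}

\begin{proof}
If $T_\delta$ is a regular group, a non-trivial commutator
$[p^{xo}_\delta,p^{zo}_\delta]$ would have the form $p^{wo}_\delta$
with $w\ne o$. Lemma~\ref{L:three}, applied to the families (P),
excludes this. If $P^{ox}$ is a group, a non-trivial commutator
$[p^{ox}_\delta,p^{ox}_\eta]$ would have the form $p^{ox}_\omega$ with
$\omega\ne0$. The same lemma, applied to the families (T), excludes
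this.
\end{proof}

\section{A commutator that must vanish}\label{S:van}

In a plane, the third family $E$ can always be chosen so that $e$
agrees with a non-trivial commutator $m$ at one point. The aim of this
section is to show that this much agreement is already impossible when
$m$ belongs to $A$. Two algebraic lemmas are needed. For an
automorphism $\sigma$ of a commutative ring $\Lambda$, let $J(\sigma)$
be the ideal generated by the elements $\lambda-\lambda^\sigma$.

\begin{lm}\label{L:ded}
Let $\Lambda$ be a commutative unital subring of a ring, and let
$\sigma_1,\sigma_2,\sigma_3$ be automorphisms of $\Lambda$. If
elements $c_0,\dots,c_3$ of the larger ring satisfy
$c_0\lambda+\sum_{k=1}^3c_k\lambda^{\sigma_k}=0$ for all $\lambda$ in
$\Lambda$, then $c_0J(\sigma_1)J(\sigma_2)J(\sigma_3)=0$.
\end{lm}

\begin{proof}
From the equation for $\mu\lambda$, subtract the equation for
$\lambda$ multiplied on the right by $\mu^{\sigma_3}$. This removes
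the last term and replaces $c_0$ by $c_0(\mu-\mu^{\sigma_3})$. Remove
the other two terms in the same way, and put $\lambda=1$.
\end{proof}

\begin{lm}\label{L:irr}
Let $H=H_1H_2$ be an irreducible group of automorphisms of an abelian
group $V$, where $H_1$ and $H_2$ are abelian subgroups. If the sets
$J_k=H_k-1$ are additive groups, then $H$ is abelian.
\end{lm}

\begin{proof}
By It\^o's theorem there is a maximal abelian subgroup $U$ that
contains $H'$. It is normal and is its own centralizer. Let $\Lambda$
be the ring generated by $U$. For $h$ outside $U$, the ideal $J(h)$ is
non-zero and $H$-invariant. Hence $VJ(h)=V$, and $J(h)$ annihilates no
non-zero vector.

Suppose that $H_1$, say, is not contained in $U$. Let $C$ be the
additive group of those elements of $J_1$ that commute with $U$. For
$j,j'$ in $J_1\setminus C$, put $h=1+j$, $h'=1+j'$, and $h''=1+j+j'$.
Then
\[
\lambda-h\lambda^h-h'\lambda^{h'}+h''\lambda^{h''}
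=\lambda(1-h-h'+h'')=0 .
\]
Lemma~\ref{L:ded} gives $J(h'')=0$, that is, $j+j'\in C$. Thus $C$ has
index two in $J_1$.

The set $J_1$ is closed under multiplication, because $H_1$ is. If $c$
is in $C$, then $(1+c)j$ is not, so $cj$ is in $C$. It follows that
$ch(\lambda^h-\lambda)=c(\lambda j-j\lambda)=0$ for all $\lambda$, and
therefore $c=0$. Consequently $J_1=\{0,j\}$, with $2j=0$ and $j^2=0$.
In particular, $H_1$ fixes a vector $w\ne0$. Then $wH=w+wJ_2$, so
$wJ_2$ is $H$-invariant. It does not contain $w$, since the elements
of $1-J_2$ are invertible. Hence $wJ_2=0$. So $H$ fixes $w$ and is
trivial, which is a contradiction.
\end{proof}

\begin{theorem}[Vanishing Theorem]\label{T:van}
Let $A$, $B$, $E$ be pairwise linked. If $m=[a_i,b_i]$ belongs to $A$
and agrees with $e_i$ at some point, then $m=1$.
\end{theorem}

\begin{proof}
Assume that $y_0m=y_0e\ne y_0$. The product $\Gamma=ABE$ is a group,
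since its factors permute. Let $N$ be the normal closure of $m$ in
$AB$, and let $L$ be its normal closure in $\Gamma$. By
Lemma~\ref{L:orbit}(iii) we have $N\le A$. Hence $L$, which is
generated by the $E$-conjugates of $N$, lies in $AE$.

By Zorn's lemma, there is a normal subgroup $L_0\le L$ of $\Gamma$
that is maximal subject to $y_0m\notin y_0L_0$. Replace $Y$ by
$Y/L_0$, and replace all groups by their images. The hypotheses
persist. Call the orbits of $L$ \emph{blocks}, and call a subgroup of
$L$ \emph{full} if it is transitive on each block. If $V\le L$ is a
non-trivial normal subgroup of $\Gamma$, then $m$ fixes a point of
$Y/V$, and therefore $m$ and $L$ act trivially on $Y/V$. In other
words,
\begin{equation*}\tag{1}
\text{every non-trivial normal subgroup of $\Gamma$ inside $L$ is full.}
\end{equation*}
The permutation $e$ preserves one block, and hence every block. The
same is then true of $R$ and $S$. In this proof, $M$ denotes $[A,E]$.

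\smallskip
\emph{Step 1. The group $L$ is abelian.}
Suppose that $V=L'$ is non-trivial. It is a full subgroup of the
abelian group $M$. Write $\hat g$ for the automorphism of $V$ induced
by $g$. The group $AE$ acts commutatively on $V$, so $\hat L=\hat N$.
Let $\Lambda$ be the commutative ring generated by $\hat N$, and let
$I$ be the ideal of $\Lambda$ spanned additively by the elements
$\hat n-1$. The groups $A$ and $E$ centralize $\Lambda$, while $b_j$
induces an automorphism $\sigma_j$ of it. We have $I\ne0$, since
otherwise $L$ would centralize the full abelian group $V$ and would
itself be abelian.

Let $J$ be a non-zero $B$-invariant ideal of $\Lambda$. Then $VJ$ is
full, by (1). So $V=VJ+V_y$ for each $y$, where the stabilizer $V_y$
is the kernel of $V$ on the block of $y$ and is $\Lambda$-invariant.
If $J\lambda=0$, then $V\lambda$ lies in every $V_y$. Hence
\begin{equation*}\tag{2}
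\text{the annihilator of $J$ in $\Lambda$ is zero.}
\end{equation*}
Moreover, for $n$ in $N$ we have $V(\hat n-1)\le[n,E]$, and $[n,E]$ is
not full, by Lemma~\ref{L:orbit}(i). Hence
\begin{equation*}\tag{3}
J\not\subseteq(\hat n-1)\Lambda\qquad\text{for all $n$ in $N$.}
\end{equation*}

Lemma~\ref{L:comm}(iii) shows that $1+I\subseteq\hat A$. Let
$u=\hat a_r$ be in $1+I$. The elements
\[
u\mo u^{\sigma_j}=[\hat a_r,\hat b_j]=[\hat a_j,\hat b_r]
\]
lie in $\hat A$, so they depend homomorphically on $a_j$. Thus
\begin{equation*}\tag{4}
u\,u^{\sigma_l}=u^{\sigma_j}u^{\sigma_k}
\qquad\text{whenever $a_l=a_ja_k$.}
\end{equation*}
Apply (4) to $1+x$, $1+x'$, and $1+x+x'$, with $x,x'$ in $I$, and
subtract, to get
\[
x\,x'^{\sigma_l}+x'x^{\sigma_l}
=x^{\sigma_j}x'^{\sigma_k}+x'^{\sigma_j}x^{\sigma_k}.
\]
Replace $x$ by $\lambda x$ and use Lemma~\ref{L:ded}. The result is
$I^2J(\sigma_j)J(\sigma_k)J(\sigma_l)=0$. By (2), if $\sigma_j$ and
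$\sigma_k$ are non-trivial, then $\sigma_l$ is trivial, and (4) gives
$u^{\sigma_j}u^{\sigma_k}=u^2$. Comparison with the case $k=j$ shows
that $\sigma_k=\sigma_j$. So $B$ acts on $\Lambda$ as a group
$\{1,\sigma\}$ of order at most two.

Put $x=\hat m-1$. The element $xx^\sigma$ is invariant, so it is zero
by (3). Then $x+x^\sigma=\hat m\hat m^\sigma-1$. This element is
invariant too, so it is zero by (3). Now $x\Lambda$ is invariant, and
a third application of (3) gives $x=0$. This contradicts $I\ne0$.

\smallskip
\emph{Step 2. The group $K=[L,A]$ is trivial or full.}
Suppose first that some non-trivial element of $L$ has a fixed point.
On $Y/K$ the group $L$ centralizes the transitive group $A$, so all
such elements act trivially there. They generate a full subgroup, by
(1). Hence $K$ is full.

Suppose next that $L$ is semiregular. By (1), it is a minimal normal
subgroup of $\Gamma$. Lemma~\ref{L:three} provides a point $y_1$ in
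$y_0R\cap y_0eS$. Some $B$-conjugate of $e$ takes $y_0$ to $y_1$, so
the pair $(y_0,y_1)$ is the image of $(y_0,y_0e)=(y_0,y_0m)$ under an
element of $\Gamma$. Write this element as $g\ve$, with $g\in AB$ and
$\ve\in E$. Since $E$ normalizes $R$, the points $y_0g$ and $y_0gm^g$
lie in one orbit of $R$. By Lemma~\ref{L:orbit}(ii), they lie in one
orbit of $[m,E]$. Semiregularity now gives $m^g\in[m,E]$.

Thus $m^g$ belongs to $A\cap M$. This subgroup is normal in $AE$, so
its normal closure in $\Gamma$ lies in $AB$. Consequently $L$ lies in
$AB$ as well as in $AE$. The identity $[a'b',a'']=[b',a'']$ shows that
$K$ is generated by groups of the form $[b',A]$, which are normal in
$AB$. In the same way $K$ is normal in $AE$. So $K$ is normal in
$\Gamma$, and (1) applies.

\smallskip
\emph{Step 3. If $\ve\in E$ agrees with $a$ at a point, then it agrees
with $a$ on the block of that point.}
It suffices to find a full subgroup centralized by $a$ and $\ve$. For
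$g=a$ and for $g=\ve$, the group $R_g=[g,AE]$ lies in $M$ and has the
same orbits as $R$, by Lemma~\ref{L:orbit}(ii).

Suppose that $K$ is full. Then $K$ and $L$ induce the same group on
each block. The group $R_g$ preserves each block and centralizes
$K\le M$, so it centralizes $L$. In the module $M$ we therefore have
$M(l-1)(g-1)=M(g-1)(l-1)=0$ for $l$ in $L$. In other words, $g$
centralizes $[L,M]$. This group contains $K$, because
\[
(n^{\ve'})^{a'}=(n^{\ve'})^{[\ve',a']}
\qquad(n\in N,\ \ve'\in E,\ a'\in A).
\]

Suppose that $K$ is trivial. Then $L\le A$, so $L$ is semiregular and
minimal normal, and $BE$ acts irreducibly on it. For $a_r$ in $L$, the
element $[a_r,b_j]=[a_j,b_r]$ lies in $A$ and depends homomorphically
on $a_j$. So the endomorphisms $b_j-1$ of $L$ form an additive group,
and the same holds for $E$. By Lemma~\ref{L:irr}, the group $BE$ acts
commutatively on $L$. Hence $L(\ve-1)$ is a submodule. It lies in
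$R_\ve$, and $y_0m=y_0e$ is not in $y_0R=y_0R_\ve$. Therefore
$L(\ve-1)$ is a proper submodule, that is, zero. Thus $a$ and $\ve$
centralize $L$.

\smallskip
\emph{Step 4. The contradiction.}
Choose $f$ in $E$ that induces the same permutation of $Y/S$ as $b$,
and put $r=[a,f]\in R$. Given $y$, let $\ve\in E$ agree with $a$ at
$y$. The point $ybf\mo$ lies in $yS$, and hence in the block of $y$.
Step 3 gives $ybf\mo\ve=ybf\mo a$, and so $yb\ve=yba^f=ybar$. On the
other hand, $ybam=y\ve b\in yb\ve S$. As $yba$ is arbitrary,
\begin{equation*}\tag{5}
ym\in yrS\qquad\text{for all $y$.}
\end{equation*}
By Lemma~\ref{L:comm}(ii), we have $re=e^{a'}$ for some $a'$ in $A$.
At the point $y=y_0a'$,
\[
yre=y_0ea'=y_0ma'=ym .
\]
Together with (5), this gives $(yr)e\in(yr)S$, contrary to
Lemma~\ref{L:orbit}(i).
\end{proof}

\section{The webs that contain a commutative direction}

Assume, until Lemma~\ref{L:odd}, that the plane satisfies (s) and
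(p$_v$). Fix a frame $(v,0)$ and a third direction $\delta$. The
\emph{color} of a pair of distinct vertical lines $x,z$ is the
direction $\zeta$ for which $p^{xz}_\zeta=(p^{xz}_\delta)\mo$. In
geometric terms, if one diagonal of a rectangle
$\{x,z\}\times\{y,y'\}$ has direction $\delta$, then the other has
direction $\zeta$.

By (s) for the horizontal direction, the same description assigns a
color to each pair of horizontal lines. Every line of direction
$\delta$ is then the graph of a color-preserving bijection from $X$ to
$Y$.

\begin{lm}[Color Lemma]\label{L:color}
Let $x,z,o$ be distinct. If the pairs $x,o$ and $z,o$ have the color
$\zeta$, then $p^{xo}_\delta$ and $p^{zo}_\delta$ commute, and the
pair $x,z$ has the color $\zeta$.
\end{lm}

\begin{proof}
Put $g=p^{xo}_\delta$ and $h=p^{zo}_\delta$. The group $P^{xz}$
contains $p^{xz}_\zeta=g\mo h$ and $p^{xz}_\delta=gh\mo$, so it
contains their product $[g,h\mo]$. Consider the linked groups
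$A=P^{xz}$ and $B=P^{oz}$. The commutator
\[
m=[p^{xz}_\delta,p^{oz}_\delta]=[gh\mo,h\mo]
\]
is conjugate to $[g,h\mo]$ in $AB$, so it belongs to $A$, by
Lemma~\ref{L:orbit}(iii). If $m\ne1$, there is a line $w\ne z$ such
that $p^{wz}_\delta$ agrees with $m$ at a point. This contradicts the
Vanishing Theorem for $E=P^{wz}$. Hence $g$ and $h$ commute, and
$p^{xz}_\zeta$ is the inverse of $p^{xz}_\delta$.
\end{proof}

Each color, together with equality, is therefore an equivalence
relation on $X$, and likewise on $Y$. We call its classes \emph{color
classes}.

\begin{theorem}[Web Theorem]\label{T:web}
Conditions \textnormal{(s)} and \textnormal{(p$_v$)} imply
\textnormal{(t$_v$)}.
\end{theorem}

\begin{proof}
Suppose that the triple $v,0,\delta$ is not abelian. By the Color
Lemma, there are at least two colors. A color-preserving permutation
of $X$ with two fixed elements $x,z$ is then the identity. Indeed, an
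element $u$ outside the color class of $x,z$ is joined to $x$ and $z$
by different colors. It is the only common element of the two
corresponding classes, so it is fixed. Repeat the argument with $x,u$
to see that the remaining elements are fixed.

For lines $\ell,\ell'$ of direction $\delta$, let $f_{\ell\ell'}$ be
the permutation of $X$ induced by the horizontal projection from
$\ell$ to $\ell'$. For horizontal lines $y,y'$, let $g_{yy'}$ be the
permutation of $X$ induced by the projection from $y$ to $y'$ in the
direction $\delta$. The maps $f$ preserve colors, so
\begin{equation*}\tag{1}
\text{two maps $f$ that agree at two elements are equal.}
\end{equation*}
Interchange the roles of $0$ and $\delta$ to see that (1) also holds
for the maps $g$.

Let $P=(x,y)$ be a point, and let $\ell$ be the line of direction
$\delta$ through it. For $u$ in $X$, write $f^P_u$ and $g^P_u$ for the
maps $f_{\ell\ell'}$ and $g_{yy'}$ that take $x$ to $u$. Then
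\begin{equation*}\tag{2}
uf^P_w=wg^P_u .
\end{equation*}
Indeed, both sides are the vertical line through the point where the
horizontal line through $u\cap\ell$ meets the line of direction
$\delta$ through $(w,y)$.

Let $P'=(x,y')$ be another point of $x$, and choose $w$ with
$yp^{xw}_\delta=y'$. Let $\Sigma$ be the color class of $x,w$, and let
$\Sigma'$ be that of $y,y'$. The permutations $p^{xu}_\delta$ with $u$
in $\Sigma$ preserve $\Sigma'$ and are sharply transitive on it. They
commute, by the Color Lemma. So $\Sigma$ and $\Sigma'$ can be
identified with one abelian group in such a way that $x$ is zero and
$p^{xu}_\delta$ is the addition of $u$. Both $f^P_w$ and $f^{P'}_w$
then act on $\Sigma$ as the addition of $w$. They are equal, by (1).

It follows from (2) that $g^P_u$ and $g^{P'}_u$ agree at $w$, as well
as at $x$. Hence they are equal for every $u$. A second application of
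(2) gives $f^P_u=f^{P'}_u$ for every $u$. Thus two maps $f$ that agree
at a single element are equal. Since
$f_{\ell\ell'}f_{\ell'\ell''}=f_{\ell\ell''}$, these maps form a
regular group. They are the projections along $0$ in the frame
$(\delta,v)$, so the triple is associative. By
Corollary~\ref{C:exchange} it is abelian, contrary to our supposition.
\end{proof}

\begin{lm}\label{L:dich}
Either no permutation $p^{xz}_\eta$ of the frame $(v,0)$ has order
two, or every parallelogram in the plane has parallel diagonals.
\end{lm}

\begin{proof}
Each $T_\delta$ is a regular abelian group, by the Web Theorem. Pairs
$x,z$ that give the same element $p^{xz}_\delta$ have the same color,
namely that of $y,yp^{xz}_\delta$. So the non-trivial elements of
$T_\delta$ are colored. The elements of one color form a subgroup
together with $1$, and the involutions are the elements of color
$\delta$. If $s$ is an involution and $g^2\ne1$, then $g$ and $gs$
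both have the color of $g^2$. Hence so does $s$, which is impossible.
Thus $T_\delta$ has no involution unless it has exponent two.

Suppose that some $p^{xo}_\delta$ has a square $t\ne1$. Then
$T_\delta$ has no involution, so $t^2\ne1$. By the Square Lemma, $t$
centralizes every $P^{zo}$, and therefore belongs to every $T_\eta$.
Consequently no $T_\eta$ has an involution.

In the remaining case, every group $P^{xz}$ has exponent two. The
equations $(p^{xz}_\delta(p^{xz}_\eta)\mo)^2=1$ say that every
parallelogram with a side of direction $v$ has parallel diagonals. So
in any frame $(u,v)$, all non-trivial projections are involutions. By
(s), the sets $P^{xz}$ of that frame are groups of exponent two. The
same equations now apply to parallelograms with a side of direction
$u$.
\end{proof}

The last lemma of this section does not assume (s).

\begin{lm}\label{L:odd}
If \textnormal{(p$_v$)} and \textnormal{(t$_v$)} hold and no
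$p^{xz}_\delta$ has order two, then the plane is $v$-transitive.
\end{lm}

\begin{proof}
Let $A=P^{xo}$ and $B=P^{zo}$, and let $Z\le A\cap B$ be the center of
$G=AB$. The Square Lemma applies, by (t$_v$). So $M=[A,B]$ has
exponent at most two, $M\cap Z=1$, and every square in $G$ lies in
$Z\times M$. Let $\varphi(g)$ be the component of $g^2$ in $Z$. Since
$G/M$ is abelian, $\varphi$ is a homomorphism. It is trivial on $M$.
It is also trivial on each $g$ with a fixed point, because
$\varphi(g)^2=g^4$ then has a fixed point and $Z$ has no involution.

If $a\in A$ agrees with $c\in M$ at a point, it follows that
$a^2=\varphi(a)=\varphi(c)=1$, and so $a=1$. Hence $M=1$ and $A=B$.
Apply the Translation Lemma.
\end{proof}

\section{The case of exponent two}

Assume throughout this section that every parallelogram has parallel
diagonals. In every frame, all non-trivial projections are then
involutions. Apply this to the frame $(v,\eta)$ to see that
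$p^{xz}_\delta p^{xz}_\eta$ has order at most two. The same is true of
$p^{xo}_\delta p^{zo}_\delta=p^{xz}_\delta$. So all the sets $P^{xz}$
and $T_\delta$ are regular groups of exponent two.

\begin{lm}\label{L:agree}
If $a\in P^{xo}$ and $b\in P^{zo}$ agree at a point, then they
commute.
\end{lm}

\begin{proof}
We may assume that $x\ne z$ and that $a=p^{xo}_\delta$ and
$b=p^{zo}_\eta$ interchange two distinct elements $y,y'$. Then
$\delta\ne\eta$. The line of direction $\eta$ through $(x,y)$ and the
line of direction $\delta$ through $(z,y)$ complete a parallelogram
whose other vertices are $(x,y)$, $(o,y')$, $(z,y)$. Its diagonals are
parallel, so the two lines meet at a point $(w,y')$. The regularity of
$T_\eta$ and $T_\delta$ gives $p^{xw}_\eta=b$ and $p^{wz}_\delta=a$.
Therefore
\[
abab=p^{ox}_\delta\,p^{xw}_\eta\,p^{wz}_\delta\,p^{zo}_\eta .
\]
Regarded as a permutation of the line $o$, the right side belongs to
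the regular group $T_\delta$ of the frame $(v,\eta)$. It fixes
$(o,y')$, so it is the identity.
\end{proof}

Let $A$, $B$, $E$ be three of the groups $P^{xo}$. For $\ve$ in $E$,
let $I_A(\ve)$ be the subgroup of $E$ that acts trivially on
$Y/[\ve,A]$. It has the same orbits as $[\ve,A]$, and it does not
contain $\ve$ unless $\ve=1$. Define $I_B(\ve)$ similarly.

\begin{lm}\label{L:two}
Two non-trivial elements $\ve,\ve'$ of $E$ cannot both belong to
$I_A(\ve)I_B(\ve')$.
\end{lm}

\begin{proof}
If they do, there are non-trivial elements
\[
f\in\ve I_A(\ve)\cap I_B(\ve')\qquad\text{and}\qquad
f'\in\ve'I_B(\ve')\cap I_A(\ve).
\]
The element $f$ agrees at a point with a conjugate $\ve^a$. On
$Y/[f,A]$ it is central in $AE$, so it acts as an element of $E^a$,
namely as $\ve^a$. Hence $\ve$ is central there too, and
$I_A(\ve)\le I_A(f)$. Thus $f'\in I_A(f)$, and symmetrically
$f\in I_B(f')$. In particular $f\ne f'$.

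Fix $y$. There is an $a$ in $A$ with $yf^a=yff'$. Let $c\in E$ agree
with $a$ at $y$, and put $g=ca$. Then $g$ fixes $y$ and takes $yf$ to
$yff'$. So $a$ agrees with $cf'$ at $yfc$. By Lemma~\ref{L:agree}, the
element $a$ commutes with $c$ and with $cf'$. It follows that $g$ is
an involution that commutes with $f'$, and so fixes $yf'$.
Symmetrically, $BE$ contains an involution $g'$ that fixes $y$ and
$yf$ and interchanges $yf'$ with $yff'$. The product $gg'$ therefore
has a cycle of length three.

For $u$ in $Y$, let $a_u,b_u,e_u$ be the elements of $A,B,E$ that take
$y$ to $u$. They commute, by Lemma~\ref{L:agree}. The stabilizers of
$y$ in $AE$, $BE$, and $AB$ are $\{a_ue_u\}$, $\{b_ue_u\}$, and
$\{a_ub_u\}$. They have exponent at most two, so they are abelian. The
families $(a_ue_u)$ and $(b_ue_u)$ are thus linked, and the Square
Lemma gives $(gg')^4=[g,g']^2=1$. This is a contradiction.
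\end{proof}

For distinct $y_1,y_2,y_3$, the \emph{sum} of the $y_i$ in $P^{xz}$ is
the image of $y_3$ under the element that interchanges $y_1$ and
$y_2$. It is symmetric in the $y_i$ and different from them. Call a
grid $\{x_1,x_2,x_3\}\times\{y_1,y_2,y_3\}$ \emph{vertically closed}
if the $y_i$ have the same sum in the three groups $P^{x_ix_j}$.
Define \emph{horizontally closed} in the same way, using the frame
$(0,v)$.

\begin{lm}[Grid Lemma]\label{L:grid}
A horizontally closed grid is vertically closed.
\end{lm}

\begin{proof}
Let $o$ be the common sum of the $x_i$, and put $P_i=(x_i,y_i)$. For
$\{i,j,k\}=\{1,2,3\}$, let $\delta_k$ be the direction of $P_iP_j$. By
the definition of $o$, this is also the direction of the line joining
$(x_k,y_i)$ to $(o,y_j)$. Therefore $p^{x_ix_j}_{\delta_k}$ and
$p^{x_ko}_{\delta_k}$ are the same permutation $g_k$. We must show
that the three sums $w_k=y_kg_k$ are equal. If the $P_i$ are
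collinear, this is clear, because the $g_k$ then lie in one group
$T_\delta$.

Otherwise, the three lines through the points $P_k$ with the
directions $\delta_k$ are concurrent, since the diagonals of a
parallelogram are parallel. They meet $o$ at the points $(o,w_k)$. So
it suffices to show that their common point lies on $o$. Suppose that
it lies on a vertical line $w\ne o$. Put
\[
A=P^{x_3o},\qquad B=P^{x_2o},\qquad E=P^{wo},
\]
and write $a_k,b_k,e_k$ for the members with index $\delta_k$. The
non-trivial element $\ve=e_3e_1$ takes $w_3$ to $w_1$, and the
non-trivial element $\ve'=e_2e_1$ takes $w_2$ to $w_1$. Put
$I=I_A(\ve)I_B(\ve')$ and
\[
\theta=g_3g_1g_2=(a_3a_1)(b_1b_2).
\]

Modulo $[\ve,A]$, the elements $e_3$ and $e_1$ have the same
commutators with $A$. By Lemma~\ref{L:comm}(i), the elements $a_3$ and
$a_1$ then have the same commutators with $E$. So $a_3a_1$ acts on
$Y/[\ve,A]$ as an element of $E$. Similarly, $b_1b_2$ acts on
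$Y/[\ve',B]$ as an element of $E$. Consequently there is a $c$ in $E$
with $y\theta\in ycI$ for all $y$. Since $\theta$ fixes $y_1$, we have
$c\in I$, and so
\begin{equation*}\tag{1}
y\theta\in yI\qquad\text{for all $y$.}
\end{equation*}
On the other hand,
\[
y_2\theta=w_1g_2=y_2(\ve')^{g_2}\in y_2\ve'I,\qquad
y_3\theta\mo=w_1g_3=y_3\ve^{g_3}\in y_3\ve I .
\]
By (1), both $\ve$ and $\ve'$ belong to $I$. This contradicts
Lemma~\ref{L:two}.
\end{proof}

\begin{theorem}\label{T:even}
If every parallelogram has parallel diagonals, then the plane is
$v$-transitive for every $v$.
\end{theorem}

\begin{proof}
Consider any grid. The three groups of permutations of $X$ that belong
to the pairs $y_i,y_j$ generate a group $G$ for which $G'$ and $G/G'$
have exponent at most two, by the Square Lemma. So $G$ is a locally
finite $2$-group. From each of the three groups take the two elements
that move $x_1$ to $x_2$ and to $x_3$. These six elements generate a
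finite $2$-group $F$. The orbit $x_1F$ has even size, so the
stabilizer of $x_1$ in $F$ fixes a second element $x_0$. For $i=2,3$,
the three elements that move $x_1$ to $x_i$ then agree at $x_0$.

If $x_0$ is $x_2$ or $x_3$, the given grid is horizontally closed. If
not, the two grids with the vertical lines $x_1,x_2,x_0$ and
$x_1,x_3,x_0$ are horizontally closed. In either case, the Grid Lemma
shows that the $y_i$ have the same sum in $P^{x_2x_1}$ as in
$P^{x_3x_1}$. As the $y_i$ are arbitrary, these two groups coincide.
Apply the Translation Lemma.
\end{proof}

\section{Characterizations of translation planes}

\begin{theorem}\label{T:main}
Let an affine plane satisfy the little shear theorem. If
\textnormal{(t$_v$)} or \textnormal{(p$_v$)} holds for a direction
$v$, then the plane is $v$-transitive.
\end{theorem}

\begin{proof}
By Corollary~\ref{C:exchange} and the Web Theorem, both conditions
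hold. Apply Lemma~\ref{L:odd} in the first case of Lemma~\ref{L:dich},
and Theorem~\ref{T:even} in the second.
\end{proof}

\begin{cor}
For an affine plane, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The plane is a translation plane.
\item[(ii)] The little shear theorem and the Thomsen condition hold.
\item[(iii)] The little shear theorem holds, and there are two
directions $v$ for each of which \textnormal{(t$_v$)} or
\textnormal{(p$_v$)} holds.
\end{enumerate}
\end{cor}

\begin{proof}
In a translation plane, every $p^{xz}_\delta$ is induced by a
translation, and the translations commute. So (i) implies (ii), which
implies (iii). Theorem~\ref{T:main} shows that (iii) implies (i).
\end{proof}

The shear theorem can be weakened or omitted in several cases.
\emph{Fano's axiom} says that no parallelogram has parallel diagonals.
Equivalently, no $p^{xz}_\delta$ in any frame has order two. About
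ordered affine planes we use only the standard fact that, in each
frame, $Y$ has a linear order that is preserved by all the
$p^{xz}_\delta$; see \cite{pic,pc}.

\begin{theorem}\label{T:thomsen}
An affine plane that satisfies the Thomsen condition is a translation
plane in each of the following cases.
\begin{enumerate}
\item[(i)] The plane is ordered.
\item[(ii)] Fano's axiom holds, and \textnormal{(s$_v$)} holds for one
direction $v$.
\item[(iii)] Fano's axiom holds, and there is a non-trivial
translation.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the linked families (T) throughout.

(i) In any frame, suppose that $m=[p^{ox}_\delta,p^{ox}_\eta]$ moves a
point $y_0$. Choose $\omega$ so that $e=p^{ox}_\omega$ agrees with $m$
at $y_0$, and put $A=T_\delta$, $B=T_\eta$, $E=T_\omega$. Then $E$ is
an ordered abelian group, and we may assume that $e>1$. The orbits of
$R$ and $S$ are the orbits of subgroups $I_R$ and $I_S$ of $E$. Every
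conjugate of $e$ moves every point upward. So Lemma~\ref{L:comm}(ii)
gives $ef>1$ for all $f$ in $I_R\cup I_S$, and in particular $f^2<e$.
It follows that every element of $I_RI_S$ is less than $e$. But $e$
belongs to $I_RI_S$, by Lemma~\ref{L:three}. This contradiction proves
(p$_v$) for every $v$. An order-preserving permutation cannot have
order two, so Lemma~\ref{L:odd} applies in every direction.

(ii) The plane is $v$-transitive, by Corollary~\ref{C:exchange} and
Lemma~\ref{L:odd}. Pass to a frame $(u,0)$ in which $v$ is neither
vertical nor horizontal. The group $T_v$ of this frame is induced by
the translations in the direction $v$, so it normalizes every
$T_\delta$. Thus $m=[p^{ox}_\delta,p^{ox}_v]$ lies in $T_\delta$. If
$m\ne1$, it agrees at a point with some $p^{ox}_\omega$, where
$\omega\ne0$, and this contradicts the Vanishing Theorem. The Square
Lemma now shows that $[T_\delta,T_v]$ has exponent at most two. This
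group lies in $T_\delta$, so it is trivial, by Fano's axiom. Hence
$T_\delta=T_v$ for every $\delta$, and the plane is $u$-transitive, by
the Translation Lemma.

(iii) Choose a frame in which the translation is vertical. It induces
a permutation $t\ne1$ of $Y$ that commutes with all projections and
therefore belongs to every $T_\delta$. Given $x\ne o$, choose $\delta$
so that $p^{ox}_\delta$ agrees with $t$ at a point. Then
$p^{ox}_\delta=t$. By Lemma~\ref{L:comm}(i),
\[
[p^{oz}_\delta,p^{ox}_\eta]=[t,p^{oz}_\eta]=1
\]
for all $z$ and $\eta$. So $P^{ox}=T_\delta$. Thus (p$_v$) holds, and
(ii) applies.
\end{proof}

Two questions are left open by these results.

\begin{prb}
Does the Thomsen condition alone imply the little theorem of
Desargues?
\end{prb}

By Theorem~\ref{T:thomsen}, a counterexample could not be ordered, and
under Fano's axiom it could have no translation other than the
identity.

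\begin{prb}
Does the little shear theorem alone imply the little theorem of
Desargues?
\end{prb}

By Theorem~\ref{T:main}, in a counterexample both (t$_v$) and (p$_v$)
would fail for every direction $v$, with at most one exception.

\end{document}
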